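\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\GL}{\mathrm{GL}}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Integrable Reeb flows and graph manifolds]{Bott-integrable
Reeb flows and graph manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geiges, Hedicke and Sa\u{g}lam have characterised graph manifolds as the
closed, oriented $3$-manifolds that carry a Bott-integrable Reeb flow.
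We prove both implications from textbook differential topology.
In one direction, Stokes's theorem and a gradient flow replace the
Fomenko--Zieschang theory of integrable Hamiltonian systems. In the other,
an arbitrary primitive of an area form replaces the decomposition
into pairs of pants and the construction of a model on them.
\end{abstract}

\maketitle

\section{Introduction}
Every closed, oriented $3$-manifold carries a Reeb flow, but only
graph manifolds carry one with a Morse--Bott first integral.
This restriction is known as a consequence of the topological theory of
integrable Hamiltonian systems. The purpose of this note is to derive it
directly from the contact form, and to shorten the proof of its converse.
Earlier work is discussed in Section~\ref{subsection:literature}.

\subsection{Bott integrability}
Throughout, $M$ is a closed, oriented $3$-manifold, all objects are smooth,
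and $S^1=\R/\Z$. Contact forms $\alpha$ are required to satisfy
$\alpha\wedge\rmd\alpha>0$. The Reeb vector field $R$ is determined by
$\alpha(R)=1$ and $i_R\rmd\alpha=0$. A function $f$ is \emph{Morse--Bott}
if its critical set $\Crit(f)$ is a submanifold, with components of positive
codimension, on whose normal bundle the Hessian is non-degenerate.
The following notion is from~\cite{ghs}.

\begin{defn}
A \textbf{Bott integral} for $\alpha$ is a Morse--Bott function $f$ with
$\rmd f(R)=0$. If there is one, the Reeb flow is \textbf{Bott integrable}.
\end{defn}

Since $\rmd f\wedge\rmd\alpha=\rmd f(R)\,\alpha\wedge\rmd\alpha$,
the condition $\rmd f(R)=0$ is equivalent to
\begin{equation}
\label{eqn:integral}
\rmd f\wedge\rmd\alpha=0.
\end{equation}

\subsection{The main result}
One calls $M$ a \emph{graph manifold}~\cite{wald} if some finite family of
disjoint embedded tori divides it into Seifert fibred pieces. After cutting
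out solid tori around the singular fibres, one may take the pieces to be
circle bundles over compact, possibly non-orientable surfaces.
We give a new proof of \cite[Theorem~1.3]{ghs}.

\begin{thm}[Geiges--Hedicke--Sa\u{g}lam]
\label{thm:main}
For a closed, oriented $3$-manifold $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ carries a contact form whose Reeb flow is Bott integrable;
\item[(ii)] $M$ is a graph manifold.
\end{itemize}
\end{thm}

Each implication rests on one observation.

For (i) $\Rightarrow$ (ii), which is proved in Section~\ref{section:levels},
we note that $\alpha$ is closed on a regular level torus, and has non-zero
integral over any circle running parallel to a periodic Reeb orbit.
So the stable manifolds of the saddle orbits meet the level just
below them in essential circles. These are fibres of a circle fibration of
that level, and the gradient flow carries this fibration across the critical
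level. We need no symplectisation, no second commuting flow,
no Liouville theorem and no description of the singular levels.

For (ii) $\Rightarrow$ (i), which is proved in
Section~\ref{section:construction}, we note that a contact form
$\rmd\theta+\lambda$ on $S^1\times\Sigma$ can be glued to its neighbours
without any boundary condition on the primitive~$\lambda$. The exact part of
$\lambda$ on a collar disappears into the coordinate~$\theta$, and its
period does not matter. So there is no model to construct, and no reason to
cut $\Sigma$ into pairs of pants.

\subsection{The literature on integrability and graph manifolds}
\label{subsection:literature}
In \cite{ghs}, the implication (i) $\Rightarrow$ (ii) is deduced from
the theorems of Fomenko--Zieschang~\cite{fozi} and
Brailov--Fomenko~\cite{brfo} on Hamiltonian systems, which are treated in the
monograph~\cite{bofo}. Our Proposition~\ref{prop:slab} is the Reeb case of
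Fomenko's theorem that singular leaves have Seifert fibred neighbourhoods
\cite[Chapter~3]{bofo}. The idea of studying the circles in which stable
manifolds meet a level torus also belongs to that theory~\cite{fome}, and
to Morgan's work on round handles~\cite{morg}. That $\alpha$ is closed on
regular levels is part of \cite[Theorem~2.2]{ghs}. What we add is the use
of this fact to obtain the fibration directly.

The proof of (ii) $\Rightarrow$ (i) in \cite[Section~3]{ghs} has three
ingredients: a decomposition, quoted from~\cite{bofo}, into solid tori
and copies of $S^1\times(\text{pair of pants})$; a primitive of an area form
on the pair of pants with controlled boundary behaviour; and a sewing lemma.
We follow the same plan of cutting and gluing, but dispense with the first two
ingredients. The sewing idea is theirs, and we reprove the case we need by a
formula. The contact form on the manifold $K$ below is taken from
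\cite[Section~10.1]{ghs}, and forms of type $\rmd\theta+\lambda$ are familiar
from Thurston--Winkelnkemper~\cite{thwi}.

The sequel \cite{ghs2} gives another construction on Seifert pieces, by open
books, which yields finer homological information. Cardona~\cite{card} has
proved analogues of Theorem~\ref{thm:main} for steady Euler flows.

\section{The level sets of a Bott integral}
\label{section:levels}
In this section $f$ is a Bott integral for a contact form $\alpha$ on~$M$.
We first look at regular levels and critical submanifolds, and then fibre
a neighbourhood of each critical level.

\subsection{Regular levels and critical submanifolds}
The contact form enters only through the following lemma.

\begin{lem}
\label{lem:levels}
{\rm (a)} Each component of $\Crit(f)$ is a periodic Reeb orbit, a torus
or a Klein bottle.

{\rm (b)} Each component $T$ of a regular level is a torus, and every
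closed curve in $T$ transverse to $\ker\alpha$ is homologically non-trivial
in~$T$.
\end{lem}

\begin{proof}
The Reeb flow preserves $f$, so the nowhere zero vector field $R$ is tangent
to $\Crit(f)$ and to~$T$. Hence these closed manifolds have no isolated
points, and their $2$-dimensional components have Euler characteristic zero.
The surface $T$ is cooriented by $\rmd f$, so it is a torus. Since $R$ is
tangent to $T$ and $i_R\rmd\alpha=0$, the restriction of $\alpha$ to $T$ is
closed. Its integral over a closed curve transverse to $\ker\alpha$ is
non-zero, so by Stokes's theorem such a curve does not bound.
\end{proof}

We shall use the Morse--Bott lemma \cite[Section~2.6]{nico} in the following
form. Each component $C$ of $\Crit(f)$ has a tubular neighbourhood $U_C$,
identified with an open disc bundle in a sum $E_+\oplus E_-$ of Euclidean
vector bundles over~$C$, on which
\[ f(v_+,v_-)=f(C)+|v_+|^2-|v_-|^2.\]

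If $C$ is a Klein bottle, its closed tubular neighbourhood is the interval
bundle over $C$ with orientable total space, namely
\begin{equation}
\label{eqn:K}
K:=\bigl(\R\times[-\tfrac12,\tfrac12]\times S^1\bigr)/
(t,u,\theta)\sim(t+\tfrac12,-u,-\theta).
\end{equation}
Forgetting $\theta$ exhibits $K$ as a circle bundle over the M\"obius band.

Call $C$ a \textbf{saddle} if both $E_+$ and $E_-$ have positive rank. Then
$C$ is a circle and the $E_{\pm}$ are line bundles, which are isomorphic
because $M$ is orientable. Thus, for an open disc $D\subset\R^2$ about the
origin and a sign $\sigma=\pm1$,
\[ U_C=(\R\times D)/(t,x,y)\sim(t+1,\sigma x,\sigma y),\qquad
f=f(C)+x^2-y^2.\]
The orbits of $\partial_t$, which we call \textbf{$t$-circles}, lie in levels
of $f$ and form a Seifert fibration of~$U_C$. Since $C$ is a Reeb orbit,
$\alpha(\partial_t)\neq0$ along~$C$. After shrinking~$D$, \emph{all
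$t$-circles are transverse to $\ker\alpha$}.

Shrinking further, we may assume that the $U_C$ are pairwise disjoint, and
that $M$ has a Riemannian metric equal to $\rmd t^2+\rmd x^2+\rmd y^2$
on $U_C$ for every saddle~$C$.

\subsection{Crossing a critical level}
No genericity assumption on $f$ is made here. A level may contain any number
of saddles, of either sign~$\sigma$.

\begin{prop}
\label{prop:slab}
If $c$ is a critical value of $f$ and $\varepsilon>0$ is sufficiently small,
then each component of $f^{-1}([c-\varepsilon,c+\varepsilon])$ is Seifert
fibred.
\end{prop}

\begin{proof}
We may assume $c=0$. Let $\varepsilon$ be so small that $0$ is the only
critical value in $[-\varepsilon,\varepsilon]$, and all $U_C$ have radius
greater than $2\sqrt{\varepsilon}$. We only consider critical
components $C\subset f^{-1}(0)$.

If $C$ is not a saddle, the closed disc bundle of radius $\sqrt{\varepsilon}$
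in $U_C$ is both compact and open in $\{|f|\leq\varepsilon\}$, so it is a
component of that set. By Lemma~\ref{lem:levels}(a) it is $S^1\times D^2$,
$[-1,1]\times T^2$ or~$K$, and each of these is a circle bundle.

Let $W$ be the union of the remaining components, and $T:=W\cap
f^{-1}(-\varepsilon)$ its lower boundary. For $0<\delta\leq\varepsilon$
define subsets of $W$ by
\[ X:=\bigcup_C\,\{|x^2-y^2|\leq\varepsilon,\ xy=0\},\qquad
H_{\delta}:=\bigcup_C\,\{|x^2-y^2|\leq\varepsilon,\ |xy|<\delta\},\]
where $C$ runs over the saddles. Then $X$ is compact, and $H_{\delta}$ is an
open neighbourhood of $X$ in $W$, Seifert fibred by $t$-circles.
It suffices to find a circle fibration of $W\setminus X$ whose fibres through
points of $H_{\delta}\setminus X$ are $t$-circles, for some~$\delta$.

\vspace{1mm}

Step 1: \emph{$W\setminus X$ is a product.}
On $H_{\delta}$ we have $x^2+y^2\leq\sqrt5\,\varepsilon$, so its
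closure lies inside the~$U_C$. There $\nabla f=2x\partial_x-2y\partial_y$
preserves~$xy$. Hence a gradient line that meets $H_{\delta}$ stays in it,
with constant~$xy$, for as long as $|f|\leq\varepsilon$. It follows that
the gradient line through a point of $W\setminus X$ keeps away from the
saddles, and so runs from the level $-\varepsilon$ to the
level~$\varepsilon$. Writing $\pi$ for the projection to $T$ along gradient
lines, we obtain a diffeomorphism
\begin{equation}
\label{eqn:product}
(\pi,f)\co W\setminus X\longrightarrow
(T\setminus X)\times[-\varepsilon,\varepsilon].
\end{equation}

\vspace{1mm}

Step 2: \emph{Fibring $T$.}
The set $T\cap X$ consists of the $t$-circles
$(x,y)=(0,\pm\sqrt{\varepsilon})$, and $T\cap H_{\delta}$ is a union of annuli
around them, trivially fibred by $t$-circles. By Lemma~\ref{lem:levels}(b),
$T$ is a union of tori in which these circles are essential. Disjoint
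essential circles cut a torus into annuli, so $T$ has a circle fibration
with the components of $T\cap X$ among its fibres. By the uniqueness of
tubular neighbourhoods, we may choose it to agree with the fibration by
$t$-circles on $T\cap H_{\delta}$, for some small~$\delta$.

\vspace{1mm}

Step 3: \emph{Fibring $W\setminus X$.}
Take as fibres the preimages under \eqref{eqn:product} of the circles
$(\text{fibre})\times\{\text{point}\}$. On $H_{\delta}\setminus X$ the
translations in $t$ preserve $f$ and the metric, so they commute with~$\pi$.
Hence the fibres there are the $t$-circles, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (i) $\Rightarrow$ (ii)}]
There are finitely many critical values~$c$. For small~$\varepsilon$, cut $M$
along the levels $c\pm\varepsilon$, which consist of tori by
Lemma~\ref{lem:levels}(b). The pieces containing critical points are Seifert
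fibred by Proposition~\ref{prop:slab}. The gradient flow identifies each of
the others with $[0,1]\times T^2$.
\end{proof}

\begin{rem}
We have only used the equations $\alpha(R)=1$ and $i_R\rmd\alpha=0$, so the
proof also applies to Reeb flows of stable Hamiltonian structures,
cf.~\cite{card}.
\end{rem}

\section{Integrable Reeb flows on graph manifolds}
\label{section:construction}
Now let $M$ be a graph manifold. We write down a solution $(\alpha,f)$ of
\eqref{eqn:integral} on each piece, and then interpolate across the tori.

\subsection{The building blocks}
Start with a decomposition of $M$ into circle bundles. The preimage of
a two-sided simple closed curve in a base is two-sided in~$M$, hence a torus,
so we may cut along it. By cutting off discs and M\"obius bands we arrange
that every base is either an orientable surface $\Sigma$ with non-empty
boundary, or a M\"obius band. Such a base is homotopy equivalent to a graph,
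so a circle bundle over it is determined by which loops reverse the
orientation of the fibre. As $M$ is orientable, these are the loops that
reverse the orientation of the base. Thus every piece is a product
$S^1\times\Sigma$ or a copy of the manifold $K$ in~\eqref{eqn:K}.

\begin{lem}
\label{lem:blocks}
Every piece carries a positive contact form $\alpha$ and a Bott integral
$f$ such that, in suitable collar coordinates
$(r,x_1,x_2)\in(-\delta,0]\times T^2$ at each boundary torus,
\[ \alpha=\rmd x_1+(a+r)\,\rmd x_2\qquad\text{and}\qquad f=\sin\pi r.\]
Here $0<\delta<\frac12$, and $a\in\R$ depends on the torus.
\end{lem}

\begin{proof}
For a piece $S^1\times\Sigma$, orient $\Sigma$ so that the product
orientation is that of~$M$. Choose an area form $\omega>0$ and a Morse
function $f$ on $\Sigma$ that equal $\rmd r\wedge\rmd\varphi$ and
$\sin\pi r$, respectively, in collar coordinates
$(r,\varphi)\in(-\delta,0]\times S^1$. Since $H^2(\Sigma;\R)=0$, the form
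$\omega$ is exact. Let $\lambda$ be any primitive, and put
$\alpha:=\rmd\theta+\lambda$, with $\theta$ the coordinate on~$S^1$. Then
$\alpha\wedge\rmd\alpha=\rmd\theta\wedge\omega>0$. The lift of $f$ is
Morse--Bott, and \eqref{eqn:integral} holds because both factors are lifted
from a surface. On each collar $\lambda-r\,\rmd\varphi$ is closed, so it
equals $a\,\rmd\varphi+\rmd g$ for a constant $a$ and a function
$g(r,\varphi)$. Take $x_1:=\theta+g$ and $x_2:=\varphi$.

On $K$ put $\alpha:=\rmd t+u\,\rmd\theta$ and $f:=-\cos\pi u$. Since
$\theta\mapsto-\theta$ reverses the orientation of~$K$, we may assume that
$\alpha\wedge\rmd\alpha=\rmd t\wedge\rmd u\wedge\rmd\theta$ is positive.
The function $f$ is Morse--Bott with critical set $\{u=0\}$, and it
satisfies~\eqref{eqn:integral}. A collar is given by
$(r,x_1,x_2):=(u-\frac12,\,t\bmod 1,\,\theta)$ for $u>0$.
\end{proof}

\subsection{Gluing the blocks}
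For a function $h\co\R\rightarrow\C$ of a variable~$s$, define a $1$-form on
$\R\times T^2$ by
$\alpha_h:=\re\bigl(h(s)(\rmd x_1+\rmi\,\rmd x_2)\bigr)$. Then
\begin{equation}
\label{eqn:contact}
\alpha_h\wedge\rmd\alpha_h=
\im(\overline{h}h')\,\rmd s\wedge\rmd x_1\wedge\rmd x_2.
\end{equation}
So $\alpha_h$ is a positive contact form, for the orientation
$\rmd s\wedge\rmd x_1\wedge\rmd x_2$, exactly when $h=\rme^w$ with
$\im w'>0$. These are the Lutz forms of~\cite{ghs}. We join two of
them by interpolating the logarithms~$w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (ii) $\Rightarrow$ (i)}]
Equip the pieces with the forms, functions and collar coordinates of
Lemma~\ref{lem:blocks}. Every diffeomorphism of $T^2$ is isotopic to an
element of $\GL(2,\Z)$, see \cite[Section~1.4 and Theorem~2.5]{fama}, and
isotopic gluing maps give the same oriented manifold. So we may assume that
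all gluing maps are linear in these coordinates.

Insert a neck $[0,1]\times T^2$ at each cutting torus. Together with the two
adjacent collars it forms a copy of $(-\delta,1+\delta)\times T^2$, with
first coordinate~$s$, where $r=s$ on one collar and $r=1-s$ on the other.
Choose linear coordinates $x_1,x_2$ on $T^2$ for which
$\rmd s\wedge\rmd x_1\wedge\rmd x_2>0$.

The given contact forms on $\{s\leq0\}$ and $\{s\geq1\}$ are then
$\alpha_{h_0}$ and $\alpha_{h_1}$, with $h_0,h_1$ affine functions of~$s$.
For affine $h$ the coefficient in \eqref{eqn:contact} is constant. Hence
$h_j=\rme^{w_j}$ with $\im w_j'>0$ on all of~$\R$. Adding a multiple
of $2\pi\rmi$ to $w_1$, we arrange that $\im w_1\geq\im w_0$ on $[0,1]$.
Let $\chi$ be a non-decreasing function with $\chi(s)=0$ for $s\leq0$ and
$\chi(s)=1$ for $s\geq1$, and set $w:=(1-\chi)w_0+\chi w_1$. Then
\[ \im w'=(1-\chi)\im w_0'+\chi\im w_1'+\chi'\im(w_1-w_0)>0.\]
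Thus $\alpha:=\alpha_{\rme^w}$ extends the given forms over the neck as a
positive contact form.

The function $f:=\sin\pi s$ equals $\sin\pi r$ on both collars, and its
only critical set in the neck is the non-degenerate maximum
$\{s=\frac12\}$. Equation~\eqref{eqn:integral} holds on the neck, since
$\rmd f$ and $\rmd\alpha$ both contain the factor~$\rmd s$. Doing this for all
necks, we obtain a contact form on $M$ with a Bott integral.
\end{proof}

\end{document}
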